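\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{statem}{}[section]
\newcommand{\HH}{\mathbb{H}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\KK}{\mathcal{K}}

\title[Continua with one composant]{Atomic resolutions and hereditarily indecomposable continua with only one composant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Atomic resolutions are iterated in order to construct, in $\mathsf{ZFC}$, hereditarily indecomposable Hausdorff continua with exactly one composant. The examples are first countable, weakly compact subsets of a Hilbert space. They exist in every positive covering dimension, and one of them is chainable. As a consequence, continua without non-block points and continua without shore points are obtained with no additional axioms.
\end{abstract}

\maketitle

A resolution replaces points of a space with other spaces (see the survey by V.V.\ Fedorchuk \cite{fed}). If points of a hereditarily indecomposable continuum are replaced with terminal, hereditarily indecomposable continua, then the result is hereditarily indecomposable again. J.\ Krzempek \cite{krz} used this principle to build rigid non-metrizable continua of higher dimensions. Here we use it to settle a problem about composants.

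Let $p$ be a point of a non-degenerate Hausdorff continuum $X$. Then
\begin{itemize}
\item[---] the {\em composant}\/ of $p$ is the union of all proper subcontinua of $X$ that contain $p$;
\item[---] $p$ is a {\em non-block point}\/ if some family of subcontinua of $X\setminus\{p\}$ has a common point and a dense union;
\item[---] $p$ is a {\em shore point}\/ if, given finitely many non-empty open subsets of $X$, some subcontinuum of $X\setminus\{p\}$ meets all of them.
\end{itemize}

S.\ Mazurkiewicz \cite{maz} proved that a non-degenerate metric indecomposable continuum has $2^{\aleph_0}$ composants. In 1978 D.P.\ Bellamy \cite{bel} found a non-metrizable indecomposable continuum with two composants, and he reduced their number to one by gluing two points together (see also M.\ Smith \cite{sm1}). In 1984 Smith \cite{sm2} obtained a {\em hereditarily}\/ indecomposable continuum with two composants. Gluing is of no use in this setting, since it creates decomposable subcontinua. These papers left the question whether a hereditarily indecomposable continuum can have a single composant, that is, whether it can fail to be irreducible between some two points. As far as we know, the question has remained open.

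A related problem concerns non-block points. It follows from a theorem of R.H.\ Bing \cite{bing0} that every non-degenerate metric continuum has at least two of them, and hence at least two shore points (R.\ Leonel \cite{leo}; J.\ Bobok, P.\ Pyrih, B.\ Vejnar \cite{bpv}). D.\ Anderson \cite{an1,an2} showed that both statements can fail for Hausdorff continua. His counterexamples rest on the near coherence of filters, a principle independent of $\mathsf{ZFC}$, and we know of no earlier ones that avoid additional axioms.

In this paper we solve both problems. We show that {\em every non-degenerate, metric, hereditarily indecomposable continuum is a retract of a first countable, hereditarily indecomposable continuum that has the same covering dimension and exactly one composant.} Such a continuum has no non-block points, and a wedge of two copies of it has no shore points.

Section 1 lists the known facts that we need. Section 2 contains our main tool, a one-point variant of the resolution theorem \cite[Theorem 3.1]{krz}. In \cite{krz} the given continuum is the base of the resolution. For us it is the inserted continuum, and we arrange that the resolution retracts onto it.

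In Section 3 this step is repeated $\omega_1$ times. The scheme of an $\omega_1$-sequence of retractions, each sending the new points into one composant, is Bellamy's \cite{bel}, and Smith \cite{sm2} adapted it to hereditarily indecomposable continua. Their second composant consists of the threads that never become constant. The new point is that such threads can be eliminated. We keep the whole sequence inside the unit ball of a Hilbert space, and we pass through limit ordinals by an argument modelled on the classical construction of a special Aronszajn tree, with continua in place of nodes. (For other compacta built along Aronszajn trees, see J.E.\ Hart and K.\ Kunen \cite{hk}.) Section 4 gives the applications to non-block and shore points, as well as rigid examples.

\section{Preliminaries: continua, composants, and inverse limits}

All spaces are Hausdorff, all maps are continuous, and $\dim$ is the covering dimension. Continua are non-empty, compact, and connected, but need not be metrizable. A continuum is
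\begin{itemize}
\item[---] {\em indecomposable}\/ if it is not a union of two proper subcontinua;
\item[---] {\em hereditarily indecomposable}\/ (HI) if all its subcontinua are indecomposable, or equivalently, if of any two intersecting subcontinua one contains the other;
\item[---] {\em irreducible between}\/ $a$ and $b$ if no proper subcontinuum contains both points;
\item[---] {\em chainable}\/ if each open cover is refined by an open cover $U_1,\ldots,U_n$ in which $U_i$ meets $U_j$ only when $|i-j|\leq1$.
\end{itemize}
A subcontinuum $F$ of $X$ is {\em terminal}\/ if it is contained in each subcontinuum of $X$ that meets both $F$ and $X\setminus F$. A surjective map is {\em atomic}\/ if its point-inverses are terminal continua. A map from a metric space is an {\em $\varepsilon$-map}\/ if its point-inverses have diameters $<\varepsilon$. A metric continuum is chainable iff it has an $\varepsilon$-map to an interval for every $\varepsilon>0$. A {\em pseudo-arc}\/ is a non-degenerate, metrizable, chainable HI continuum.

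\begin{statem}\label{facts}\em
The following facts about a non-degenerate continuum $X$ are classical (see K.\ Kuratowski \cite[\S\S 47--48]{kur}).
\begin{itemize}
\item[(a)] Each component of a closed proper subset of $X$ meets the boundary of that subset.
\item[(b)] Composants of $X$ are dense. If $X$ is indecomposable, then distinct composants are disjoint, and proper subcontinua are nowhere dense.
\item[(c)] If $X$ is metrizable and indecomposable, then it has $2^{\aleph_0}$ composants, and each of them is the union of an increasing sequence of non-degenerate proper subcontinua. In particular, for each $a\in X$ there is a $b\in X$ such that $X$ is irreducible between $a$ and $b$.
\end{itemize}
\end{statem}

The next three propositions are known, and we include their short proofs.

\begin{statem}\label{atomic}
{\bf Proposition} {\em (cf.\ \cite[Theorem 3.1(g)]{krz}).} Let $f$ be an atomic map from a continuum $X$. If $fX$ and all point-inverses of $f$ are HI, then $X$ is HI.
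\end{statem}

\begin{proof}
Let $A,B\subset X$ be intersecting continua. Suppose that one of them, say $A$, lies in a point-inverse $F$. Then either $B\supset F\supset A$, or both lie in the HI continuum $F$. In the remaining case $A=f^{-1}fA$ and $B=f^{-1}fB$, and one of the continua $fA$, $fB$ contains the other.
\end{proof}

\begin{statem}\label{confl}
{\bf Proposition} {\em (H.\ Cook \cite{cook}).} Let $f$ be a map from a metrizable continuum $A$ onto an HI continuum, and let $K\subset fA$ be a continuum. Then $fQ=K$ for every component $Q$ of $f^{-1}K$.
\end{statem}

\begin{proof}
We may assume that $Q\neq A$. Let $Q_n\supset Q$ be a component of the closed $1/n$-neighborhood of $Q$. By \ref{facts}(a), $Q_n\neq Q$. Thus $fQ_n$ meets $K$ and is not contained in $K$, so $K\subset fQ_n$. As the continua $Q_n$ decrease to $Q$, we obtain $K\subset fQ$.
\end{proof}

\begin{statem}\label{lim}
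{\bf Proposition.} Let $X$ be the limit of an inverse system of continua $X_\alpha$ with surjective bonding maps. Then $X$ is a continuum, and\/ $\dim X\leq\sup_\alpha\dim X_\alpha$. If all $X_\alpha$ are HI\/ {\em [}chainable{\em ]}, then so is $X$.
\end{statem}

\begin{proof}
It is standard that $X$ is a continuum, that the projections $p_\alpha$ are surjective, and that each open cover of $X$ is refined by the pre-image of an open cover of some $X_\alpha$. This gives the assertions on dimension and chainability. If $B\subset X$ is closed and $x\notin B$, then $p_\alpha x\notin p_\alpha B$ for all sufficiently large $\alpha$. Hence, two intersecting subcontinua of $X$ neither of which contains the other would project onto such a pair in some $X_\alpha$.
\end{proof}

We shall also use two theorems on metric continua.

\begin{statem}\label{cover}
{\bf Theorem} {\em (T.\ Ma\'ckowiak, E.D.\ Tymchatyn \cite{mt}; J.\ Mioduszewski \cite{mio} for the chainable case).} Every metrizable continuum is a continuous image of a one-dimensional metrizable HI continuum. Every metrizable chainable continuum is a continuous image of a pseudo-arc.\qed
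\end{statem}

\begin{statem}\label{ends}
{\bf Theorem} {\em (Bing \cite{bing1,bing2}).} If a pseudo-arc $P$ is irreducible between $a$ and $b$, then for every $\varepsilon>0$ there is an $\varepsilon$-map $P\to[0,1]$ that takes $a$ to $0$ and $b$ to $1$.\qed
\end{statem}

\section{Resolutions that retract onto the inserted continuum}

In the proof of \cite[Theorem 3.1]{krz}, which follows V.A.\ Chatyrko, an inserted continuum $Y$ is made terminal by means of a ray that approaches $Y$ in the Hilbert cube. To have a retraction onto $Y$, we would need the ray to run inside $Y$, but an HI continuum contains no arcs. We therefore replace the ray with a string of subcontinua of $Y$ (cf.\ Bellamy \cite{bel} and Smith \cite{sm2}), and then restore hereditary indecomposability.

\begin{statem}\label{step}
{\bf Theorem.} Suppose that $Y$ is a metrizable HI continuum, and $K_1\subset K_2\subset\ldots$ are non-degenerate, not necessarily proper subcontinua of $Y$ whose union is dense. Then there exist a metrizable HI continuum $R\supset Y$, a retraction $r\colon R\to Y$, and a surjective map $t\colon R\to[0,1]$ such that
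\begin{itemize}
\item[\rm(a)] $t^{-1}0=Y$;
\item[\rm(b)] if $tx\geq1/n$, then $rx\in K_n$;
\item[\rm(c)] if $A\subset R$ is a continuum and\/ $\min tA<1/n<\max tA$, then $K_n\subset rA$;
\item[\rm(d)] $\dim R=\dim Y$, and $R$ is chainable if $Y$ is.
\end{itemize}
\end{statem}

\begin{proof}
(I) {\em The string.} Take $a_1\in K_1$. For $n\geq2$, use \ref{facts}(c) to choose $a_n\in K_n$ so that $K_n$ is irreducible between $a_{n-1}$ and $a_n$. In $Y\times[0,1]$ consider the points $c_n=(a_n,1/n)$ and the sets
\begin{align*}
B_n&=\bigl(\{a_{n-1}\}\times[\tfrac1n,\tfrac1{n-1}]\bigr)\cup\bigl(K_n\times\{\tfrac1n\}\bigr)&&(n\geq2),\\
T_n&=(Y\times\{0\})\cup\bigcup_{k>n}B_k&&(n\geq1).
\end{align*}
Each $B_n$ is a continuum that contains $c_{n-1}$ and $c_n$. Each $T_n$ is the closure of the connected set $\bigcup_{k>n}B_k$, and hence a continuum. Moreover, $T_n=B_{n+1}\cup T_{n+1}$ and $B_{n+1}\cap T_{n+1}=\{c_{n+1}\}$. We claim that
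\begin{itemize}
\item[$(*)$] {\em a continuum $A\subset T_1$ that has points both above and below the level $1/n$ contains $K_n\times\{1/n\}$.}
\end{itemize}
Indeed, the only point of this level that is a limit of higher points of $T_1$ is $c'=(a_{n-1},1/n)$, and the only one that is a limit of lower points is $c_n$. Being connected, $A$ contains $c'$ and $c_n$. Sending all higher points to $c'$ and all lower points to $c_n$, we retract $T_1$ onto $K_n\times\{1/n\}$. The image of $A$ is $A\cap(K_n\times\{1/n\})$. So this intersection is a continuum containing $c'$ and $c_n$, and $(*)$ follows from irreducibility.

(II) {\em The continuum $R$.} We define metrizable continua $Z_n=P_n\cup T_n$, where $P_n$ is an HI continuum, $\dim P_n\leq1$, and $P_n\cap T_n=\{c_n\}$. Let $P_1=\{c_1\}$, so that $Z_1=T_1$. Given $Z_n$, apply Theorem \ref{cover} to obtain a one-dimensional metrizable HI continuum $P_{n+1}$ and a surjective map
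\[g\colon P_{n+1}\to P_n\cup B_{n+1}.\]
If $Z_n$ is chainable, then so is its subcontinuum $P_n\cup B_{n+1}$, and we take a pseudo-arc for $P_{n+1}$. Form $Z_{n+1}$ from the disjoint union of $P_{n+1}$ and $T_{n+1}$ by identifying one point of $g^{-1}c_{n+1}$ with $c_{n+1}$. Together, $g$ and the identity of $T_{n+1}$ give a surjective map $g_n\colon Z_{n+1}\to Z_n$.

Let $R$ be the limit of the sequence $(Z_n,g_n)$, and let $p_n\colon R\to Z_n$ be the projections. Define $r$ and $t$ by $p_1x=(rx,tx)$. Each point of $Y\times\{0\}$ is its own unique pre-image under every $g_n$. Hence, $r$ maps $t^{-1}0$ homeomorphically onto $Y$, and we identify these two sets. Now $r$ is a retraction, $t$ is onto, and (a) holds. The definition of $T_1$ gives (b), and $(*)$ gives (c).

(III) {\em $R$ is HI.} Suppose that a continuum $A\subset R$ meets both $Y$ and $R\setminus Y$. By $(*)$, $p_1A$ contains $K_n\times\{1/n\}$ for all large $n$. Being closed, it contains $Y\times\{0\}$, and so $Y\subset A$. Thus $Y$ is terminal, and the quotient map $q\colon R\to R/Y$ is atomic. By Proposition \ref{atomic}, it suffices to show that $R/Y$ is HI.

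If it is not, there are intersecting continua $A',B'\subset R/Y$ with $A'\setminus B'\neq\emptyset\neq B'\setminus A'$. These differences are open subsets of non-degenerate continua, so they are infinite. Hence, for the intersecting continua $A=q^{-1}A'$ and $B=q^{-1}B'$ we can find points $x\in A\setminus B$ and $y\in B\setminus A$ outside $Y$. Take $n$ so large that
\[tx>1/n,\qquad ty>1/n,\qquad p_nx\notin p_nB,\qquad p_ny\notin p_nA.\]
The bonding map $Z_n\to Z_1$ is the identity on $T_n$, so the two inequalities imply $p_nx,p_ny\notin T_n$. Let $\rho\colon Z_n\to P_n$ be the retraction that collapses $T_n$ to $c_n$. Then $\rho p_nx\notin\rho p_nB$ and $\rho p_ny\notin\rho p_nA$, although the continua $\rho p_nA$ and $\rho p_nB$ intersect. This is impossible in the HI continuum $P_n$.

(IV) {\em Proof of\/ {\rm(d)}.} As $\dim Y\geq1$, the countable sum theorem gives $\dim Z_n\leq\dim Y$. By Proposition \ref{lim} and the inclusion $Y\subset R$, we have $\dim R=\dim Y$.

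Let $Y$ be chainable. Then $Y$ and all $K_j$ are pseudo-arcs. We show by induction that each $Z_n$ is chainable, and so we may assume that $P_n$ is a point or a pseudo-arc. Give $Z_n$ a metric that agrees on $T_n$ with the maximum metric of $Y\times[0,1]$. Fix $\varepsilon>0$ and $k>n$ with $1/k<\varepsilon$. The continuum
\[Z_n=P_n\cup B_{n+1}\cup\ldots\cup B_k\cup T_k\]
is a finite string of pieces: first $P_n$ (omitted if it is a point), then arcs alternating with copies of $K_{n+1},\ldots,K_k$, and finally $T_k$. Consecutive pieces share one junction point, and other pairs of pieces are disjoint.

Each piece has an $\varepsilon$-map to $[0,1]$ that sends its junction with the preceding piece, if any, to $0$, and its junction with the following piece, if any, to $1$. For the pseudo-arcs this follows from Theorem \ref{ends} and \ref{facts}(c). For $T_k$ we use $(y,s)\mapsto\varphi y$, where $\varphi\colon Y\to[0,1]$ is an $\varepsilon$-map with $\varphi a_k=0$. Placing the intervals end to end, we get a $2\varepsilon$-map from $Z_n$ to an interval. Therefore all $Z_n$ are chainable, and so is $R$.
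\end{proof}

Note that $(q,r)$ embeds $R$ in $(R/Y)\times Y$ as the union of $qY\times Y$ and the graph of $r|R\setminus Y$. In other words, $R$ is a resolution of the HI continuum $R/Y$ at a single point, and $r$ is the resolving map.

\section{Hereditarily indecomposable continua with one composant}

\begin{statem}\label{main}
{\bf Theorem.} For every non-degenerate metrizable HI continuum $Y$, there exists an HI continuum $X$ such that
\begin{itemize}
\item[\rm(a)] $X$ has exactly one composant;
\item[\rm(b)] every proper subcontinuum of $X$ is metrizable;
\item[\rm(c)] $X$ is first countable, has weight $\aleph_1$, and is a subspace of a Hilbert space with the weak topology;
\item[\rm(d)] $X$ retracts onto a copy of $Y$, $\dim X=\dim Y$, and $X$ is chainable if $Y$ is.
\end{itemize}
\end{statem}

We first fix notation and state the inductive conditions. Let $\HH$ be the Hilbert sum of copies $E_\xi$, $\xi<\omega_1$, of the real space $\ell_2$. For $1\leq\alpha\leq\omega_1$, let $\HH_\alpha$ be the Hilbert sum of those $E_\xi$ with $\xi<\alpha$, and let $\pi_\alpha$ be the orthogonal projection onto $\HH_\alpha$. The closed unit ball $\BB$ of $\HH$ and its subsets {\em always carry the weak topology.} Thus $\BB$ is compact, the maps $\pi_\alpha\colon\BB\to\BB$ are continuous, and $\BB\cap\HH_\alpha$ is metrizable for $\alpha<\omega_1$. For $K\subset\BB$ we write $\|K\|=\sup\{\|x\|\colon x\in K\}$.

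For $1\leq\beta<\omega_1$ we shall construct a continuum $X_\beta$ and non-degenerate subcontinua $K_{\beta,1}\subset K_{\beta,2}\subset\ldots$ of it. We put $C_\beta=\bigcup_nK_{\beta,n}$, and denote by $\KK_\beta$ the family of all continua that lie in some $K_{\beta,n}$. Any finitely many members of $\KK_\beta$ are contained in a single member. If $\alpha\leq\beta$ and $K\in\KK_\alpha$, then a continuum $L\subset X_\beta$ will be called an {\em $\varepsilon$-lift}\/ of $K$ provided that
\[\pi_\alpha L=K\quad\mbox{and}\quad\|x-\pi_\alpha x\|\leq\varepsilon\ \mbox{ for all }x\in L.\]
The conditions, in which $1\leq\alpha<\beta$, are the following.
\begin{itemize}
\item[(1)] $X_\beta\subset\BB\cap\HH_\beta$ is an HI continuum, $\dim X_\beta=\dim Y$, and $X_\beta$ is chainable if $Y$ is.
\item[(2)] $X_\alpha\varsubsetneq X_\beta$ and $\pi_\alpha X_\beta=X_\alpha$.
\item[(3)] $C_\beta$ is dense in $X_\beta$, and $\|K_{\beta,n}\|<1$ for every $n$.
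\item[(4)] $C_\beta\subset X_\beta\setminus X_\alpha\subset\pi_\alpha^{-1}C_\alpha$.
\item[(5)] For every $\varepsilon>0$, each member of $\KK_\alpha$ has an $\varepsilon$-lift in $\KK_\beta$.
\end{itemize}
Condition (3) leaves room in the ball for the next resolution, and (5) allows us to preserve (3) at limit ordinals. Condition (4) is needed only for first countability.

\begin{statem}\label{lifts}\em
Lifts have two simple properties. By Proposition \ref{confl}, {\em an $\varepsilon$-lift of $K$ contains an $\varepsilon$-lift of each subcontinuum of $K$.} By the triangle inequality, {\em an $\varepsilon'$-lift of an $\varepsilon$-lift of $K$ is an $(\varepsilon+\varepsilon')$-lift of $K$.}
\end{statem}

\begin{statem}\label{succ}
{\bf Lemma.} Suppose that\/ $1\leq\gamma<\omega_1$, and\/ {\em (1--5)} hold at all stages $\leq\gamma$. Then the construction can be continued to the stage $\beta=\gamma+1$.
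\end{statem}

\begin{proof}
Apply Theorem \ref{step} to $X_\gamma$ and the continua $K_n=K_{\gamma,n}$, and obtain $R$, $r$, and $t$. By (3), there is a strictly increasing map $\delta\colon[0,1]\to[0,1]$ with
\[\delta(0)=0\quad\mbox{and}\quad\delta(1/n)<1-\|K_{n+1}\|\ \mbox{ for all }n.\]
Being compact and metrizable, $R$ has a norm-continuous one-to-one map $e$ to the unit sphere of $E_\gamma$. Put
\[\Phi x=rx+\delta(tx)\,e(x)\in\HH_\beta\qquad(x\in R).\]
The map $\Phi$ is weakly continuous, and it is the identity on $X_\gamma$. For $x\notin X_\gamma$, the $E_\gamma$-component of $\Phi x$ is non-zero and determines $e(x)$. Hence, $\Phi$ is one-to-one. By \ref{step}(b),
\[\|\Phi x\|\leq\|K_{n+1}\|+\delta(1/n)<1\quad\mbox{whenever}\quad\tfrac1{n+1}\leq tx\leq\tfrac1n.\tag{$\dagger$}\]
Thus $\Phi$ embeds $R$ in $\BB$. We put $X_\beta=\Phi R$ and identify $R$ with $X_\beta$. Then $\pi_\gamma x=rx$ and $\|x-\pi_\gamma x\|=\delta(tx)$ for $x\in X_\beta$, and conditions (1) and (2) hold.

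The proper subcontinuum $X_\gamma$ lies in one composant of $X_\beta$. Let $C_\beta$ be any other composant, and write it as an increasing union of non-degenerate continua $K_{\beta,n}$ (see \ref{facts}(c)). Observe that {\em every continuum $A\subset C_\beta$ belongs to $\KK_\beta$.} Indeed, $A$ meets $K_{\beta,n}$ for all large $n$. It cannot contain all these continua, since their union is dense and $A\neq X_\beta$. So it is contained in one of them.

The map $t$ has a positive minimum on each $K_{\beta,n}$, and hence $(\dagger)$ gives (3). For $\alpha=\gamma$, condition (4) follows from the choice of $C_\beta$ and from \ref{step}(a,\,b). For $\alpha<\gamma$ we have
\[\pi_\gamma(X_\beta\setminus X_\alpha)\subset C_\gamma\cup(X_\gamma\setminus X_\alpha)=X_\gamma\setminus X_\alpha\subset\pi_\alpha^{-1}C_\alpha,\]
and (4) follows again.

By \ref{lifts}, it suffices to check (5) for $\alpha=\gamma$. Given $K\in\KK_\gamma$ and $\varepsilon>0$, take $n\geq3$ with $K\subset K_n$ and $\delta(\frac1{n-1})\leq\varepsilon$. The dense set $C_\beta$ has a point $x$ with $tx<1/n$. Let $A$ be the component of $x$ in $t^{-1}[0,\frac1{n-1}]$. It is a proper subcontinuum of $X_\beta$, so $A\subset C_\beta$ and $A\in\KK_\beta$. By \ref{facts}(a), $\max tA=\frac1{n-1}$, and \ref{step}(c) yields $K\subset\pi_\gamma A$. By Proposition \ref{confl}, $\pi_\gamma$ maps some subcontinuum of $A$ onto $K$. This subcontinuum is the required $\varepsilon$-lift.
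\end{proof}

\begin{statem}\label{thread}
{\bf Lemma.} Suppose that $\beta\leq\omega_1$ is a limit ordinal, and\/ {\em (1), (2)} hold at all stages $<\beta$. Then the space
\[X_\beta=\{x\in\BB\cap\HH_\beta\colon\pi_\alpha x\in X_\alpha\mbox{ for }1\leq\alpha<\beta\},\]
with the projections $\pi_\alpha$, is the inverse limit of the continua $X_\alpha$, $\alpha<\beta$. It satisfies\/ {\em (1)} and\/ {\em (2)}.
\end{statem}

\begin{proof}
The set $X_\beta$ is closed in $\BB$, and $x\mapsto(\pi_\alpha x)_{\alpha<\beta}$ is a one-to-one map from $X_\beta$ to the inverse limit. Let $(x_\alpha)$ be a thread. The $E_\xi$-component $v_\xi$ of $x_\alpha$ is the same for all $\alpha>\xi$, and
\[\sum_{\xi<\beta}\|v_\xi\|^2=\sup_{\alpha<\beta}\|x_\alpha\|^2\leq1.\]
Hence, the thread comes from the point $\sum_\xi v_\xi\in X_\beta$, and our map is a homeomorphism. The definition of $X_\beta$ shows that it contains every $X_\alpha$, which gives (2). Now (1) follows from Proposition \ref{lim}.
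\end{proof}

The next lemma is the heart of the construction.

\begin{statem}\label{limit}
{\bf Lemma.} Suppose that $\beta<\omega_1$ is a limit ordinal, and\/ {\em (1--5)} hold at all stages $<\beta$. Then the continuum $X_\beta$ of Lemma \ref{thread} has non-degenerate subcontinua $K_{\beta,1}\subset K_{\beta,2}\subset\ldots$ that satisfy\/ {\em (3--5)}.
\end{statem}

\begin{proof}
Fix ordinals $1\leq\alpha_1<\alpha_2<\ldots$ with supremum $\beta$. For $n=1,2,\ldots$ we choose, in this order, $L_n\in\KK_{\alpha_n}$, $\varepsilon_n>0$, and $L'_n\in\KK_{\alpha_{n+1}}$ so that
\begin{itemize}
\item[(i)] $L_n$ contains $K_{\alpha_n,n}$, a $1/n$-lift of $K_{\alpha_i,n}$ for each $i<n$, and (if $n>1$) the continuum $L'_{n-1}$;
\item[(ii)] $\|L_n\|+2\varepsilon_n<1$, and (if $n>1$) $\varepsilon_n\leq\varepsilon_{n-1}/2$;
\item[(iii)] $L'_n$ is an $\varepsilon_n$-lift of $L_n$.
\end{itemize}
By (5), the lifts in (i) and (iii) can be found in $\KK_{\alpha_n}$ and $\KK_{\alpha_{n+1}}$, respectively. Thus (i) only asks $L_n$ to contain finitely many members of $\KK_{\alpha_n}$. The choice (ii) is possible by (3).

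Take $z_1\in L_1$. Given $z_n\in L_n$, take $z_{n+1}\in L'_n\subset L_{n+1}$ with $\pi_{\alpha_n}z_{n+1}=z_n$. For $m\leq n$ we define continua $M_{m,n}$ with $z_n\in M_{m,n}\subset L_n$. Let $M_{m,m}=L_m$, and let
\[M_{m,n+1}=\mbox{the component of $z_{n+1}$ in }L'_n\cap\pi_{\alpha_n}^{-1}M_{m,n}.\]
Proposition \ref{confl}, applied to the projection of $L'_n$ onto $L_n$, shows that $\pi_{\alpha_n}M_{m,n+1}=M_{m,n}$. Since $M_{m,m+1}\subset L_{m+1}=M_{m+1,m+1}$, induction on $n$ gives $M_{m,n}\subset M_{m+1,n}$ for all $n>m$. Put
\[K_{\beta,m}=\{x\in X_\beta\colon\pi_{\alpha_n}x\in M_{m,n}\mbox{ for all }n\geq m\}.\]
These sets increase with $m$. By Lemma \ref{thread}, $K_{\beta,m}$ is the limit of the inverse sequence $(M_{m,n})_{n\geq m}$, whose bonding maps are surjective. So it is a continuum, $\pi_{\alpha_m}K_{\beta,m}=L_m$, and in particular it is non-degenerate. Each $x\in K_{\beta,m}$ is the norm limit of the points $\pi_{\alpha_n}x$, and $\pi_{\alpha_{n+1}}x\in L'_n$ for $n\geq m$. Hence,
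\[\|x-\pi_{\alpha_m}x\|\leq\sum_{n\geq m}\|\pi_{\alpha_{n+1}}x-\pi_{\alpha_n}x\|\leq\sum_{n\geq m}\varepsilon_n\leq2\varepsilon_m.\]
Therefore, {\em $K_{\beta,m}$ is a $2\varepsilon_m$-lift of $L_m$,} and $\|K_{\beta,m}\|<1$ by (ii).

By \ref{lifts}, it suffices to check (5) for $\alpha=\alpha_i$. Given $K\in\KK_{\alpha_i}$ and $\varepsilon>0$, take $m>i$ with $K\subset K_{\alpha_i,m}$ and $1/m+2\varepsilon_m\leq\varepsilon$. By (i) and \ref{lifts}, $L_m$ contains a $1/m$-lift $K'$ of $K$, and $K_{\beta,m}$ contains a $2\varepsilon_m$-lift of $K'$. The latter is an $\varepsilon$-lift of $K$ that belongs to $\KK_\beta$.

It follows from (5) that $\pi_\alpha C_\beta\supset C_\alpha$ for each $\alpha<\beta$. So all projections of $C_\beta$ are dense, and $C_\beta$ is dense in the inverse limit $X_\beta$. This completes the proof of (3).

It remains to check (4). Let $\alpha<\beta$. If $x\in C_\beta$, then for large $n$ we have $\alpha_n>\alpha$ and $\pi_{\alpha_n}x\in L_n\subset C_{\alpha_n}$. Thus $\pi_{\alpha_n}x\notin X_\alpha$, and so $x\notin X_\alpha$. If $x\in X_\beta\setminus X_\alpha$, then $x\neq\pi_\alpha x$, and hence $\pi_\gamma x\neq\pi_\alpha x$ for some $\gamma$ with $\alpha<\gamma<\beta$. Then $\pi_\gamma x\in X_\gamma\setminus X_\alpha$, and $\pi_\alpha x\in C_\alpha$ by (4) at the stage $\gamma$.
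\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X_1$ be a norm-compact copy of $Y$ in $E_0$ with $\|X_1\|\leq1/2$. The weak and norm topologies agree on it. Put $K_{1,n}=X_1$ for all $n$. Lemmas \ref{succ}--\ref{limit} carry the construction through all countable ordinals. Let $X=X_{\omega_1}$ be the HI continuum given by Lemma \ref{thread}. It satisfies (d), the retraction being $\pi_1$.

A vector of $\HH$ has only countably many non-zero components. So for every $x\in X$ there is an $\alpha<\omega_1$ with $x=\pi_\alpha x\in X_\alpha$, and we have
\[X=\bigcup_{1\leq\alpha<\omega_1}X_\alpha.\]
Any two points of $X$ thus lie in one of the proper subcontinua $X_\alpha$, which proves (a).

A proper subcontinuum $P$ of $X$ meets all $X_\alpha$ from some index on, and it does not contain all of them. As $X$ is HI, $P$ lies in some metrizable $X_\alpha$. This proves (b).

Let $x\in X_\alpha$, and suppose that $y\in X$ and $\pi_{\alpha+1}y=x$. If $y\notin X_{\alpha+1}$, then the second inclusion in (4) gives $x\in C_{\alpha+1}$, whereas the first gives $C_{\alpha+1}\cap X_\alpha=\emptyset$. Hence, $y\in X_{\alpha+1}$ and $y=x$. We see that $\{x\}$ is a point-inverse of a map from $X$ to the metrizable space $X_{\alpha+1}$. So all points of the compact space $X$ are $G_\delta$-sets, and $X$ is first countable. Finally, $\BB$ has weight $\aleph_1$, and $X$ is not metrizable by (a) and \ref{facts}(c). This proves (c).
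\end{proof}

There are metric HI continua of all dimensions $1,2,\ldots,\infty$ (Bing \cite{bing3}). Taking these continua, or a pseudo-arc, for $Y$, we obtain

\begin{statem}\label{dims}
{\bf Corollary.} For every $n\in\{1,2,\ldots,\infty\}$, there exists a first countable HI continuum $X$ with\/ $\dim X=n$ and exactly one composant. For $n=1$ it can be chosen chainable, with every non-degenerate proper subcontinuum a pseudo-arc.\qed
\end{statem}

\section{Continua without non-block points, and rigid examples}

\begin{statem}\label{block}
{\bf Theorem.} There exist non-degenerate, first countable, one-dimensional continua $X$ and $W$ such that $X$ has no non-block points, and $W$ has no shore points.
\end{statem}

\begin{proof}
Let $X$ be the continuum of Corollary \ref{dims} for $n=1$. Take distinct points $p,x\in X$ and a proper subcontinuum $P$ that contains both. A continuum that contains $x$ and misses $p$ meets $P$ and does not contain it, so it lies in $P$. The union of all such continua is therefore not dense. As $x$ was arbitrary, $p$ is not a non-block point.

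Let $W=X'\cup X''$ be the union of two copies of $X$ with one common point $w$. Take $p\in W$, say $p\in X'$, and a proper subcontinuum $P$ of $X'$ that contains $p$ and $w$. The sets $X'\setminus P$ and $X''\setminus\{w\}$ are non-empty and open in $W$. Suppose that a continuum $A\subset W$ meets both. Then $w\in A$, and $A\cap X'$ is the image of $A$ under the retraction that collapses $X''$ to $w$. Thus $A\cap X'$ is a continuum that meets $P$ and $X'\setminus P$, and hence $p\in P\subset A$. So $p$ is not a shore point.
\end{proof}

Since our examples are first countable, they can in turn serve as bases for Krzempek's resolutions. We quote the part of his theorem that we need.

\begin{statem}\label{res}
{\bf Theorem} {\em (Krzempek \cite[Theorem 3.1 and Proposition 1.4]{krz}).} Let $X$ be a non-degenerate first countable continuum, and let $Y_x$, $x\in X$, be non-degenerate metrizable continua. Then some first countable continuum $Z$ has an atomic map $f$ onto $X$ with $f^{-1}x$ homeomorphic to $Y_x$ for each $x$. Moreover, $\dim Z=\max\{\dim X,\sup_x\dim Y_x\}$, and each metrizable subcontinuum of $Z$ lies in a point-inverse of $f$.\qed
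\end{statem}

A non-degenerate continuum $Z$ is an {\em Anderson-Choquet continuum}\/ if the inclusions are the only embeddings of its non-degenerate subcontinua into $Z$.

\begin{statem}\label{rigid}
{\bf Corollary.} For every $n\in\{1,2,\ldots,\infty\}$, there exists a first countable HI Anderson-Choquet continuum $Z$ with\/ $\dim Z=n$ and exactly one composant.
\end{statem}

\begin{proof}
Cook \cite{cook} constructed a one-dimensional metric HI continuum $M$ such that every non-constant map from a subcontinuum of $M$ to $M$ is the inclusion. Let $X$ be a continuum of Theorem \ref{main} with $\dim X=n$. It is a union of $\aleph_1$ metrizable continua, so it has cardinality $2^{\aleph_0}$. By \ref{facts}(c), there are pairwise disjoint non-degenerate continua $Y_x\subset M$, $x\in X$. Take $f\colon Z\to X$ from Theorem \ref{res}. Then $\dim Z=n$, and $Z$ is HI by Proposition \ref{atomic}. Any two points of $Z$ lie in a proper subcontinuum $f^{-1}X_\alpha$.

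Rigidity is proved as in \cite[Theorem 4.2]{krz}. Let $\varphi\colon P\to Z$ be an embedding of a non-degenerate subcontinuum, and let $z\in P$. As $f$ is atomic, $Q=P\cap f^{-1}fz$ equals $P$ or $f^{-1}fz$. So $Q$ is a non-degenerate metrizable continuum, and $\varphi Q$ lies in a point-inverse of $f$. By the property of $M$ and the disjointness of the continua $Y_x$, this point-inverse is $f^{-1}fz$, and $\varphi|Q$ is the inclusion. Hence, $\varphi z=z$.
\end{proof}

\section{Remarks and open problems}

The following observation shows that our examples cannot be made separable. It also shows that one is the only countable number of composants that a first countable HI continuum can have. In particular, Smith's continuum \cite{sm2} is not first countable.

\begin{statem}\label{sharp}
{\bf Proposition.} Let $X$ be a non-degenerate HI continuum.
\begin{itemize}
\item[\rm(a)] If $X$ has exactly one composant, then it is not separable.
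\item[\rm(b)] If $X$ is first countable, then it has either one composant or uncountably many.
\end{itemize}
\end{statem}

\begin{proof}
Suppose that $X$ has at most countably many composants. By \ref{facts}(b) and the Baire theorem, the composant $C$ of some point $p$ is not a countable union of proper subcontinua. We claim that every countable set $D\subset C$ lies in a proper subcontinuum containing $p$. For $d\in D$, take a proper subcontinuum $P_d\ni p,d$. There are a point $x\in C\setminus\bigcup_dP_d$ and a proper subcontinuum $P\ni p,x$. As $P\not\subset P_d$, we have $P_d\subset P$ for every $d$, and the claim follows.

If $C=X$, the claim gives (a). If $X$ is first countable, the claim shows that the dense set $C$ is closed, which gives (b).
\end{proof}

We end with three questions that our method does not answer. The first concerns the countable values not covered by Theorem \ref{main} and Smith's example.

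\begin{statem}
{\bf Question.} For which cardinals $\kappa$ with $3\leq\kappa\leq\aleph_0$ is there an HI continuum with exactly $\kappa$ composants?
\end{statem}

Under $\mathsf{MA}+\neg\mathsf{CH}$, perfectly normal compact spaces are separable (I.\ Juh\'asz \cite{juh}). By \ref{sharp}(a), the next question can therefore have a positive answer only in the sense of consistency.

\begin{statem}
{\bf Question.} Can a perfectly normal HI continuum have exactly one composant?
\end{statem}

In the chainable example of Corollary \ref{dims}, any two points lie in a pseudo-arc that is a terminal subcontinuum and a retract. The pseudo-arc is homogeneous, but we have no control over extensions of its homeomorphisms.

\begin{statem}
{\bf Question.} Can an HI continuum with exactly one composant be homogeneous?
\end{statem}

\end{document}
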